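# Two-Loop Nonuniversal Equation of State of a Bose Gas along the 3D to Quasi-2D Crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation of state (EOS) of a Bose gas with finite-range interaction in a one-dimensional optical lattice has been calculated in the one-loop approximation [X. Ye, T. Yu and Z. Liang, arXiv:2402.04703]. We determine the next order and prove that it is a property of the exact many-body ground state. For a class of positive-definite potentials that includes a regularized form of their interaction, we give matching upper and lower bounds on the energy density through two loops. The bounds hold in the thermodynamic limit, do not assume condensation, and are uniform as the tunneling decreases to zero. We also obtain the quantum depletion, exact weak-tunneling laws, and the zero-range limit of the two-loop crossover function. At weak tunneling, the leading singularity of the one-loop energy is a $3/2$ power whose coefficient is independent of the range.

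## I. Introduction

At weak coupling, the EOS of a Bose gas can be ordered by the number of loops. The one-loop term is the Lee-Huang-Yang (LHY) correction [1], which is universal when the range of the force is negligible. For a finite range it depends on the shape of the potential. Such nonuniversal effects have been calculated for uniform 3D and 2D gases [2,3].

Confinement connects these two dimensions. For contact forces, the one-loop crossover is known in a 1D lattice [4] and in a slab [5]. Ye, Yu and Liang [6], whose work is the closest to ours, added a finite-range term to the lattice problem. They expressed the one-loop energy and depletion as double integrals and described the 2D side by fitted formulas. Later work treated the crossover to 1D [7] and self-consistent resummations for the uniform 3D gas [8].

Two-loop energies have been derived by formal perturbation theory in uniform 3D [9], in uniform 2D [10], and for the Bose-Hubbard model [11]. In the thermodynamic limit, proofs reach the one-loop order [12]. Higher orders have been proved for confined gases in the mean-field and Gross-Pitaevskii regimes [13], and as an upper bound for the dilute 3D gas [14]. We know of no published two-loop EOS for the crossover. Nor do we know of a published matching lower bound beyond one loop for a 2D or 3D Bose gas in the thermodynamic limit.

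Here we give the two-loop EOS along the crossover, with the full momentum dependence of the interaction, and prove both bounds. The result includes decoupled planes and tunneling that vanishes at any rate with the coupling.

Section II defines the model and Sec. III states the EOS. Section IV examines its behavior along the crossover, and Sec. V concludes. The proofs are in Appendixes A–C.

## II. Model system and Hamiltonian

As in Ref. [6], we keep the lowest band of a deep lattice. The gas is then a stack of planes $l$ with Hamiltonian

$$
H=\sum_l\!\int\! d^2r\Big[\frac{\hbar^2}{2m}|\nabla\psi_l|^2+t|\psi_{l+1}-\psi_l|^2\Big]+\frac12\sum_{l,l'}\!\int\! d^2r\,d^2r'\,\mathcal V_{l-l'}(\mathbf r-\mathbf r'):\!|\psi_l(\mathbf r)|^2|\psi_{l'}(\mathbf r')|^2\!:.\tag{1}
$$

Let $g=\sum_l\int\mathcal V_l$, and let $n_{\rm 2D}$ be the density in a plane. We measure energies in units of $\mu=gn_{\rm 2D}$ and in-plane lengths in units of $\xi=\hbar/\sqrt{2m\mu}$. The two dimensionless parameters are

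$$
x=\frac{2t}{\mu},\qquad n=n_{\rm 2D}\xi^2=\frac{\hbar^2}{2mg}.\tag{2}
$$

Thus $x$ is the crossover variable of Ref. [6], and $1/n$ counts loops.

Points are denoted by $y=(\mathbf r,l)$, and $\int dy$ includes the sum over planes. Momenta are $k=(p,q)\in\mathbb R^2\times[-\pi,\pi]$, with $\int_k=\int d^2p\,dq/(2\pi)^3$. Then

$$
H=\int a^\dagger\varepsilon a+\frac1{2n}\iint v(y-z)\,a^\dagger(y)a^\dagger(z)a(z)a(y),\qquad \varepsilon_k=p^2+x\gamma,\quad \gamma=1-\cos q.\tag{3}
$$

The Fourier transform $\hat v_k$ is even and satisfies $\hat v_0=1$. We assume that it is smooth and that, for some $s>2$ and all derivatives,

$$
\hat v_k\ge C^{-1}(1+|p|)^{-2s},\qquad |\partial_p^{\,i}\partial_q^{\,j}\hat v_k|\le C_{ij}(1+|p|)^{-2s-|i|}.\tag{4}
$$

An example, for $\lambda\ge1$ and $t_2\ge0$, is

$$
\hat v_k=\frac{1+\frac12(\lambda-1)p^2+t_2\gamma}{(1+p^2/\Lambda^2)^4}.\tag{5}
$$

The numerator is the interaction of Ref. [6], in its notation. The denominator makes the Hamiltonian well defined.

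We put the system in a periodic box of volume $L^3$ and minimize $\langle H\rangle/L^3$ over states of mean density $n$. The limit $L\to\infty$, which is always taken first, defines $e(n,x)$. Our bounds apply to the upper and lower limits alike.

## III. Nonuniversal equation of state through two loops

We use the Bogoliubov quantities

$$
E_k=\sqrt{\varepsilon_k(\varepsilon_k+2\hat v_k)},\quad S_k=\frac{\varepsilon_k}{E_k},\quad u_k=\frac{1-S_k}{2S_k},\quad \nu_k=S_ku_k^2,\quad \alpha_k=S_ku_k(1+u_k),\tag{6}
$$

and the one-loop integrals

$$
e_1(x)=\frac12\int_k(E_k-\varepsilon_k-\hat v_k),\qquad \nu(x)=\int_k\nu_k,\qquad M(x)=\frac12\int_k\hat v_k(1-S_k).\tag{7}
$$

In two-loop integrals, $\iint$ runs over two of three momenta with $k_1+k_2+k_3=0$, and a subscript $i$ stands for $k_i$. Put

$$
\Pi=S_1S_2S_3,\quad E_{123}=E_1+E_2+E_3,\quad \beta_1=u_2+u_3+2u_2u_3,\quad \Gamma=\sum_{i=1}^3\hat v_i\beta_i,\tag{8}
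$$

where $\beta_2$ and $\beta_3$ are defined cyclically. The two-loop function is $e_2=e_{2a}-e_{2b}$, with

$$
e_{2a}=\nu M+\frac12\iint\hat v_1(\nu_2\nu_3+\alpha_2\alpha_3),\qquad e_{2b}=\frac16\iint\frac{\Pi\,\Gamma^2}{E_{123}}.\tag{9}
$$

**Theorem 1 (energy).** *Assume (4). The integrals (9) converge and are continuous in $x\ge0$. For every $x_{\max}<\infty$,*

$$
e(n,x)=\frac n2+e_1(x)+\frac{e_2(x)}n+o\Big(\frac1n\Big)\qquad(n\to\infty),\tag{10}
$$

*uniformly in $0\le x\le x_{\max}$.*

With $\tilde g=mg/\hbar^2$, the energy per plane and unit area is therefore

$$
\tfrac12gn_{\rm 2D}^2\big[1+4\tilde g\,e_1(x)+8\tilde g^2e_2(x)+o(\tilde g^2)\big].\tag{11}
$$

The term $e_1$ is the quantity calculated in Ref. [6], up to the subtractions discussed in Sec. IV.

**Theorem 2 (depletion).** *Consider translation-invariant states of mean density $n$ whose energy density exceeds the minimum by $O(1/n)$. For every $p_0>0$, the density of atoms with $|p|>p_0$ is $\int_{|p|>p_0}\nu_k+o(1)$, uniformly in $0\le x\le x_{\max}$.*

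Sending $p_0\to0$ afterwards gives the depleted fraction $2\tilde g\,\nu(x)$. We make no claim that the remaining atoms occupy a single mode.

Goldstone's theorem provides a check of Eq. (9). Let one momentum be soft, with $S=S_0\to0$, and let the other two be $\pm k$. The three terms of $e_2$ then contribute

$$
\frac{\hat v_k}{8S_0}\Big[(1-S_k)+\frac{1-S_k}{S_k}-\frac{1-S_k^2}{S_k}\Big]=0,
$$

so a uniform phase fluctuation costs no energy.

The upper bound in Theorem 1 adds quasiparticle triplets to the Bogoliubov state, an idea used in Refs. [14,15]. The lower bound completes a square in the kinetic energy, in the spirit of correlated wave functions and collective variables [9,16]. Integration by parts, as in Stein's method [17], then shows that the remainder has the same mean in all states of low energy. It can therefore be evaluated in the Bogoliubov state.

## IV. Nonuniversal effects along the dimensional crossover

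The formulas of this section are derived in Appendix C.

*(i) Weak tunneling.* Suppose that atoms interact only within a plane. For any potential obeying (4),

$$
e_1(x)=e_1(0)+\nu(0)\,x-\frac{4x^{3/2}}{9\pi^2}+O(x^2),\qquad \nu(x)=\nu(0)-\frac{\sqrt x}{2\pi^2}+O(x).\tag{12}
$$

The slope of the energy is the nonuniversal 2D depletion, whereas both singular terms are universal. Since $e_2$ is continuous, the exact energy obeys

$$
e(n,x)-e(n,0)=\nu(0)\,x-\frac{4x^{3/2}}{9\pi^2}+O(x^2)+o(1/n)\tag{13}
$$

as $n\to\infty$ and $x\to0$ at any relative rate. The $3/2$ power is thus resolved down to $x\sim n^{-2/3}$. It is the analog of the Goldstone-mode singularity of an ordered magnet in a weak field [18].

*(ii) The interaction of Ref. [6].* Take the potential (5). Set $a_q=x\gamma$, $b_q=[2+(x+2t_2)\gamma]/\lambda$ and $L_q=\ln(\sqrt{a_q}+\sqrt{b_q})$. As $\Lambda\to\infty$,

$$
e_1=P_2(x)+\frac{\sqrt\lambda}{32\pi}\int_{-\pi}^{\pi}\frac{dq}{2\pi}\Big[(b_q-a_q)^2L_q-(a_q+b_q)\sqrt{a_qb_q}\Big]+o(1),\tag{14}
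$$

$$
\nu=P_1(x)-\frac1{16\pi\sqrt\lambda}\int_{-\pi}^{\pi}\frac{dq}{2\pi}\Big[(\lambda+1)\sqrt{a_qb_q}+(\lambda-1)(b_q-a_q)L_q\Big]+o(1).\tag{15}
$$

Here $P_j$ is a cutoff-dependent polynomial of degree at most $j$.

The function $f(x)$ of Ref. [6] is obtained from the explicit term in Eq. (14). One subtracts its second-order Taylor polynomial in $b_q$ about $b_q-2/\lambda$ and multiplies by $8\pi^2$. The logarithm of the tunneling found there comes from this $t$-dependent subtraction. The energy at a fixed potential has no such divergence.

On the 3D side, at fixed $\lambda_z=1+2t_2/x$,

$$
f(x)\simeq\frac{32}{15\sqrt x}\int_0^1\frac{dc}{[\lambda+(\lambda_z-\lambda)c^2]^2}\qquad(x\to\infty).\tag{16}
$$

This equals the law $32/(15\lambda^2\sqrt x)$ of Ref. [6] only when $\lambda_z=\lambda$.

*(iii) Zero range at two loops.* For $\lambda=1$, $t_2=0$ and $\Lambda\to\infty$,

$$
e_2(x)=\tfrac12M(x)^2+c_0+\Phi(x)+o(1),\qquad
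\Phi(x)=\nu^2-\frac16\iint\Big[\frac{\Pi\Gamma^2}{E_{123}}-\sum_{i\ne j}\nu_i(1-S_j)\Big].\tag{17}
$$

The constant $c_0$ is independent of $x$. The function $\Phi$ is evaluated with $\hat v\equiv1$ and is finite for all $x\ge0$. It is the universal two-loop crossover function, since the cutoff enters only through $c_0$ and the one-loop integral $M$.

## V. Conclusion and outlook

We have extended the nonuniversal EOS of the layered Bose gas from one loop to two loops. The expansion is proved for the many-body Hamiltonian, uniformly down to zero tunneling.

The theorem concerns the single-band model at weak coupling, with the potential fixed in units of the healing length. Equations (14)–(17) describe limits of its coefficients, and we have not interchanged $\Lambda\to\infty$ with $n\to\infty$. Hard cores, a rate for the remainder, and a numerical table of $e_2(x)$ are left for future work.

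## Appendix A: Convergence of Eq. (9) and the upper bound

To prove uniformity it suffices to consider sequences $n\to\infty$ along which $x$ converges. Constants $C$ are independent of $n$, $x$ and $L$. Errors that vanish as $L\to\infty$ are omitted.

In Appendixes A and B, the quantities (6) are computed with $\varepsilon$ replaced by $\varepsilon_\delta=\varepsilon+\delta$, where $\delta=n^{-2}$. The Hamiltonian, $e_1$ and $e_2$ are unchanged. A function of $k$ also denotes the corresponding convolution operator.

### 1. An identity and an integrable bound

We have $E=\varepsilon_\delta(1+2u)$ and $\hat v=2\varepsilon_\delta u(1+u)$. Uniformly in $x$ and $\delta\ge0$,

$$
\alpha_k\le u_k\le\frac{C}{|p|(1+|p|)^{2s+1}},\qquad \nu_k\le\min(u_k,u_k^2),\qquad \varepsilon_ku_k^2\le\frac{\hat v_k}2.\tag{A1}
$$

Define, with cyclic permutations,

$$
\chi_1=-\tfrac12\big[u_1\beta_1+u_2u_3+u_2u_3(\varepsilon_2+\varepsilon_3-\varepsilon_1)/E_1\big].
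$$

At $\delta=0$, the coefficient of $\varepsilon_1$ in $-2\sum_iE_i\chi_i$ is

$$
(1+2u_1)(u_1\beta_1+u_2u_3)+u_1u_2+u_1u_3-u_2u_3=2u_1(1+u_1)\beta_1.
$$

Hence

$$
\sum_iE_i\chi_i=-\Gamma/2\qquad(\delta=0).\tag{A2}
$$

Since $\sqrt\varepsilon$ is subadditive, $|\varepsilon_2+\varepsilon_3-\varepsilon_1|\le2\sqrt{\varepsilon_2\varepsilon_3}$. Also $\varepsilon/E^2\le C$. Therefore

$$
\varepsilon_1S_2S_3\chi_1^2\le C\big[\hat v_1(\nu_2+\nu_3)+(1+\varepsilon_2)\nu_2\,(1+\varepsilon_3)\nu_3\big].\tag{A3}
$$

By (A1), this has an integrable majorant independent of $x$ and $\delta$. Equation (A2) and the Cauchy-Schwarz inequality give $\Pi\Gamma^2/E_{123}\le4\sum_{\rm cyc}\varepsilon_1S_2S_3\chi_1^2$ at $\delta=0$. Convergence and continuity of (9) follow by dominated convergence.

### 2. The Gaussian state

Write $\rho=a^\dagger a$, $a=\sqrt{n_0}+c$, $\phi_0=c+c^\dagger$ and $\nu'=n-n_0$. At mean density $n$, the energy density is $n/2+\mathcal E$, where

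$$
\mathcal E=\frac1{L^3}\Big\langle\int c^\dagger\varepsilon c+\frac12\int:\!\phi\hat v\phi\!:\Big\rangle,\qquad
\phi=\frac{\rho-n}{\sqrt n}=\sqrt{\frac{n_0}n}\,\phi_0+\frac{c^\dagger c-\nu'}{\sqrt n}.\tag{A4}
$$

Introduce quasiparticles by $c=\sqrt S\,[(1+u)b-ub^\dagger]$. Then

$$
\int\big(c^\dagger\varepsilon c+\tfrac12:\!\phi_0\hat v\phi_0\!:\big)=L^3[e_1+O(\delta)]+\int(b^\dagger Eb-\delta c^\dagger c).
$$

Let $\Omega$ be the $b$ vacuum, with $\nu'=\nu$. In this state $c\,\Omega=-u\phi_0\Omega$, the covariance of $\phi_0$ is $S$, and the normal and anomalous occupations are $\nu_k$ and $-\alpha_k$.

The factor $n_0/n$ in (A4) contributes $\nu M/n$. Wick's theorem applied to the quartic term gives the rest of $e_{2a}$. Thus

$$
\mathcal E(\Omega)=e_1+[e_{2a}+o(1)]/n.\tag{A5}
$$

### 3. Triplets

The three-quasiparticle creation term in (A4) has the symmetric kernel $-\frac16(\sqrt{n_0}/n)\sqrt\Pi\,\Gamma$. By (A1), $\Pi\Gamma^2$ has a uniform integrable majorant.

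Fix a real, even, symmetric, smooth and compactly supported function $f$ of $(k_1,k_2,k_3)$, and use the same letter for its position-space kernel. Divide space into boxes $I$ of side $R$. Let $f_I$ be $f$ with each argument smoothly cut off to $I$ over a boundary layer of unit width. Our trial state is

$$
\Psi_f\propto\prod_I\Big(1+\frac1{6\sqrt n}\int f_I\,b^\dagger b^\dagger b^\dagger\Big)\Omega .
$$

It has $\langle c\rangle=0$, and we choose $n_0$ so that the mean density is $n$.

Each box contains zero or three quasiparticles. A normal-ordered monomial of degree at most four therefore has zero mean unless it conserves their number or is $bbb$ or its adjoint.

By (A1), $c-b$ consists of convolutions of $b$ and $b^\dagger$ with uniformly square-integrable kernels. Let one or two of the annihilation parts of $c$ or $c^\dagger$ act on $\Psi_f$. Terms that lower different sets of boxes are orthogonal, and each box is excited with probability $O_R(1/n)$. Hence the nonconstant number-conserving monomials have mean $O_R(1/n)$.

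It follows that $\nu'=\nu+O_R(1/n)$. Likewise, the terms of (A4) with prefactor $1/n$ differ from their values in $\Omega$ by $O_R(n^{-2})$. Only $b^\dagger Eb$ and the cubic term change the energy at order $1/n$.

As $R\to\infty$, the translation average of $\sum_If_I$ tends to $f$ in $L^2$ of the relative coordinates. Moreover, $R^{-3}|\hat f_I|^2$ concentrates on zero total momentum, with convergent second moments. Consequently

$$
\lim_{R\to\infty}\lim_{n\to\infty}n[\mathcal E(\Psi_f)-e_1]=e_{2a}+\frac16\iint\big[E_{123}f^2-2\sqrt\Pi\,\Gamma f\big].
$$

The infimum over $f$ is $e_{2a}-e_{2b}$, which proves the upper bound.

## Appendix B: The lower bound and the depletion

By averaging, we may take the state $\Psi$ to be translation invariant. We write $\|O\Psi\|^2=\langle O^\dagger O\rangle$ also for mixed states. Expectations at a point equal volume averages, so Parseval's identity applies. We may assume $\mathcal E(\Psi)\le e_1+C/n$, which also holds for $\Omega$. The letter $\ell$ denotes any bound of the form $C(\ln n)^C$.

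Let $\nabla_1,\nabla_2$ be the in-plane derivatives. Let $\nabla_3F(y)=\sqrt{x/2}\,[F(y^+)-F(y)]$, where $y^+$ lies one plane above $y$. Then $\varepsilon=\nabla^*\nabla$. Put $\kappa=\sqrt{\hat v}$ and $\sigma=\kappa\phi$. The field $\sigma$ is a function of the particle positions, $\langle\sigma\rangle=0$, and

$$
\mathcal E=\|\nabla a\Psi\|^2+\tfrac12\langle\sigma^2\rangle-\tfrac12v(0).\tag{B1}
$$

In particular $\|\nabla a\Psi\|\le C$.

Let $K_0=n^{1/100}$ and $2K_0\le K\le K_0^2$. We truncate the field and define

$$
\tilde\sigma=\max(-K,\min(\sigma,K)),\quad r=\sigma-\tilde\sigma,\quad \tilde\phi=\kappa^{-1}\tilde\sigma,\quad P_K={\rm Prob}(|\sigma|>K/2),\quad \zeta=P_K+\langle|r|\rangle.
$$

### 1. Kernels and removal of a particle

Fix a noninteger $s'\in(s,s+1)$. Call a kernel $f(z_1,\dots,z_d)$ *regular* if independent in-plane translations of its arguments define a Hölder $C^{s'}$ map into $L^1$, with norm at most $\ell$. A *regular polynomial* $F(y)$ is a finite sum of terms

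$$
\int f(z_1,\dots,z_d)\,\tilde\sigma(y+z_1)\cdots\tilde\sigma(y+z_d),\qquad d\ge0,
$$

with regular kernels. This class is closed under products, under convolution with measures of total variation at most $\ell$, and under contraction of an argument with a bounded function.

Since $s'>s$, the kernels of $\kappa^{-1}F$ have $L^1$ norm at most $\ell$. Thus $|F|,|\kappa^{-1}F|\le\ell K^d$. Since $s'>2$, the Sobolev inequality bounds the one-variable marginals of $|f|$ by $\ell$.

We need the following facts, where $\omega(y)=(1+|y|^2)^{-2}$.

- (a) The kernels of $\Theta=\varepsilon u/\hat v$, $\varepsilon/E$ and $\delta/\varepsilon_\delta$ have total variation at most $C$. That of $\nabla E^{-1}$ has total variation at most $\ell$.
- (b) The kernels of $\nabla u\kappa^{-1}$ and $\nabla E^{-1}\kappa$ are regular.
- (c) The kernels of $\Theta\kappa$ and $(\varepsilon/E)\kappa$ are bounded, and $|\kappa(y)|\le C\omega(y)$.

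To see this, split the momenta smoothly. For $|p|\ge1$, $u$ and $1/E$ are symbols of orders $-2s-2$ and $-2$, while $\Theta-\frac12$ and $\varepsilon/E-1$ have order $-2$. The dyadic piece at $|p|\sim2^j$ of a symbol of order $-\tau$ has a rapidly decreasing kernel of $L^1$ norm $O(2^{-j\tau})$.

For $|p|\le2$, both $u$ and $1/E$ have the form (smooth) $+\,\varepsilon_\delta^{-1/2}$(smooth). There we use

$$
\varepsilon_\delta^{-1/2}=\int_0^\infty\frac{d\tau}{\sqrt{\pi\tau}}e^{-\tau\varepsilon_\delta},\qquad \|\nabla e^{-\tau\varepsilon}\|_1\le\frac C{\sqrt\tau},\qquad \|\varepsilon e^{-\tau\varepsilon}\|_1\le\frac C\tau .
$$

These bounds are uniform in $x$, because the interplane heat kernel $e^{-\tau x}I_l(\tau x)$ is unimodal with maximum at most $C/\sqrt{\tau x}$. This proves (a)–(c). All the bounds survive periodization.

Next, $\omega*\rho/n\le C+n^{-1/2}|\kappa^{-1}\omega|*|r|$. A regular kernel $f(z)$ obeys $|f|\le C\omega*f^\sharp$, where its local supremum $f^\sharp$ has $L^1$ norm at most $\ell$. Hence, for any bounded field $G\ge0$ that is a pointwise function of $\sigma$,

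$$
\big\langle(\rho/n)\,|f|*G\big\rangle\le\ell\big[\langle G\rangle+n^{-1/2}(\sup G)\langle|r|\rangle\big].\tag{B2}
$$

In $\langle a^\dagger(y)F(y)a(y)\rangle$, the function $F$ is weighted by $\rho(y)$ and evaluated with the particle at $y$ removed. The removal changes $\tilde\sigma(z)$ by $-n^{-1/2}\kappa(z-y)$, with an error at most $Cn^{-1/2}\omega(z-y)\mathbf 1(|\sigma(z)|>K/2)$.

Expand $F[\tilde\sigma-n^{-1/2}\kappa(\cdot-y)]=\sum_jn^{-j/2}F^{(j)}$. Using $\rho=n+\sqrt n\,\phi$ for this sum and (B2) for the error gives

$$
\frac1n\langle a^\dagger Fa\rangle=\sum_{j=0}^dn^{-j/2}\big\langle F^{(j)}+n^{-1/2}\sigma\,\kappa^{-1}F^{(j)}\big\rangle+O(n^{-1/2}\ell K^{d-1}\zeta).\tag{B3}
$$

This holds for regular $F$ of degree $d$. By (a) and (c), it also holds for $F=\varepsilon u\tilde\phi$. Replacing $\sigma$ by $\tilde\sigma$ in (B3) costs $O(n^{-1/2}\ell K^d\zeta)$.

### 2. Completing the square

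Let $\mathsf A_1=\mathsf A_2=1$ and $\mathsf A_3F(y)=\frac12[F(y)+F(y^+)]$. For vector fields write $F\circ G=\sum_j\mathsf A_j^*(F_jG_j)$. Let $B_j(y)$ be bounded real functions of $y$ and the particle positions, with bounded derivatives in $y$. Define

$$
D_j=\nabla_ja+B_j\mathsf A_ja,\qquad D_*=\tfrac12B_3\,[a(y^+)-a(y)].
$$

Expanding the squares gives the exact identity

$$
\mathcal R:=\|D\Psi\|^2+\|D_*\Psi\|^2=\|\nabla a\Psi\|^2+\langle a^\dagger(\nabla^*B+B\circ B)a\rangle.\tag{B4}
$$

The extra square $D_*$ keeps inverse powers of $x$ out of the right side, which is what makes our estimates uniform.

The right side remains nonnegative when any multiple of a field $V$ is added to $B$. Therefore

$$
n^{-1/2}\big|\langle a^\dagger(\nabla^*V+2B\circ V)a\rangle\big|\le2\mathcal R^{1/2}\big(n^{-1}\langle a^\dagger V\circ V\,a\rangle\big)^{1/2}.\tag{B5}
$$

We choose

$$
B=n^{-1/2}w+n^{-1}Y,\qquad w=\nabla u\tilde\phi,\qquad Y=\nabla\big[\eta-E^{-1}(w\circ w)\big].
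$$

Here $\eta$ is quadratic in $\tilde\phi$. Its symbol, for input momenta $k_2,k_3$, is $\theta\,(\bar\chi-\chi_1)$, where

$$
\bar\chi=\frac{\sum_i(\varepsilon_i/S_i)\chi_i}{\sum_i\varepsilon_i/S_i}.
$$

The fixed cutoff $0\le\theta(k_1,k_2,k_3)\le1$ is smooth, even and symmetric, with compact support in the set where all $p_i\ne0$. By symmetrization, $\langle\tilde\phi\,(\varepsilon/S)\eta\rangle=0$. The fields $w$, $Y$ and $\nabla^*Y$ are regular polynomials.

Insert (B4) into (B1) and apply (B3). The terms are as follows.

*Constant terms.* They give $\int_k\varepsilon u-\frac12v(0)=e_1+O(\delta)$.

*Quadratic terms of order one.* Since $\varepsilon_\delta u(1+u)=\hat v/2$,

$$
\tfrac12\langle\sigma^2\rangle-\langle\sigma\Theta\tilde\sigma\rangle-\langle w\circ w\rangle=\tfrac12\Big\langle\tilde\sigma\frac\delta{\varepsilon_\delta}\tilde\sigma\Big\rangle+\tfrac12\langle r^2\rangle+\langle r(1-\Theta)\tilde\sigma\rangle .
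$$

By (a), the last term is at most $CK\zeta$ in modulus, with no logarithm.

*Terms of order $n^{-1/2}$.* The linear ones are multiples of $\langle\tilde\sigma\rangle=-\langle r\rangle$. The cubic ones are

$$
-n^{-1/2}\big\langle\tilde\phi\,(S^{-1}\nabla^*Y+w\circ w)\big\rangle=-n^{-1/2}\Big\langle\tilde\phi\,\frac\delta{\varepsilon_\delta}(w\circ w)\Big\rangle .
$$

We combine the two terms containing $\delta/\varepsilon_\delta$ by completing the square of

$$
D_0=\Big(\frac\delta{2\varepsilon_\delta}\Big)^{1/2}(\tilde\sigma-n^{-1/2}F_0),\qquad F_0=\kappa^{-1}\Big(w\circ w-\int_k\varepsilon_k\nu_k\Big).
$$

This leaves $-\langle F_0(\delta/\varepsilon_\delta)F_0\rangle/2n$ and another multiple of $n^{-1/2}\langle r\rangle$. In the former, a smooth restriction of $\delta/\varepsilon_\delta$ to $|p|\le2$ costs $O(\delta\ell K^4)$ and makes the expression a regular polynomial.

Collecting everything,

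$$
\mathcal E-e_1=\mathcal R+\langle D_0^2\rangle+\tfrac12\langle r^2\rangle+\frac{\langle Q\rangle}n+O(K\zeta)+o(1/n).\tag{B6}
$$

Here $Q$ is a finite sum of terms $F$ and $\tilde\sigma\kappa^{-1}F$, with $F$ regular of degree at most four. Its kernels do not depend on $\Psi$ or $K$, and $|Q|\le\ell K^5$. We shall not need its explicit form.

Put $\Delta=\mathcal R+\langle D_0^2\rangle+\frac14\langle r^2\rangle$. Since $\langle|r|\rangle^2\le P_K\langle r^2\rangle$,

$$
\mathcal E-e_1\ge\Delta+\langle Q\rangle/n-CK^2P_K-o(1/n).\tag{B7}
$$

### 3. Large density fluctuations

We claim that, for every allowed $K$,

$$
T_0:=\langle\sigma^2\mathbf 1(|\sigma|>K_0)\rangle\le C\Delta+o(1/n).\tag{B8}
$$

Let $G=\tilde\sigma\min(1,|\sigma|/K_0)^{200}$ and $T=\langle\tilde\sigma G\rangle$. Then $\langle G^2\rangle\le T$, $P_K\le T$ and $T_0\le2T+2\langle r^2\rangle$.

Let $G'$ be the supremum of $|dG/d\sigma|$ over $[\sigma-1,\sigma+1]$. Splitting at $|\sigma|=n^{1/400}$ gives

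$$
\langle|G|+G'\rangle\le Cn^{-1/400}T+Cn^{-4/3}.
$$

Hence $Z:=\ell\langle|G|+G'\rangle+n^{-1/4}\langle|r|\rangle$ is $o(T+\Delta+1/n)$.

Apply (B5) with $V=\nabla E^{-1}\kappa G$. Removing a particle at $y$ changes $G(z)$ by at most $Cn^{-1/2}\omega(z-y)G'(z)$, and it changes $\sqrt nB$ by at most $n^{-1/2}\ell K$. By (b), (c) and (B2), ignoring these changes costs $O(Z)$ in each expectation in (B5).

Now write $\rho=n+\sqrt n\,\phi$. The $\phi$ parts of the products are $n^{-1/2}\langle\sigma\kappa^{-1}(V\circ W)\rangle$, with $W=V$ or $W=\sqrt nB$. By regularity of the kernels, these are bounded by $n^{-1/2}\ell K^3\langle|G|+|r|\rangle=O(Z)$. The term $n^{-1/2}\langle Y\circ V\rangle$ is also $O(Z)$.

Up to $O(Z)$, the expression on the left of (B5) is therefore

$$
\Big\langle\sigma\frac\varepsilon EG\Big\rangle+2\langle w\circ V\rangle=T-\Big\langle\tilde\sigma\frac\delta{\varepsilon_\delta}G\Big\rangle+\Big\langle r\frac\varepsilon EG\Big\rangle=T+O(\sqrt{\Delta T}+Z).
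$$

The last step uses the definition of $D_0$. On the right of (B5), $\langle V\circ V\rangle\le T/2$, because $\varepsilon\hat v/E^2\le1/2$. Thus $T\le C\sqrt{\Delta(T+Z)}+CZ$, which proves (B8).

The quantity $T_0$ does not depend on $K$, and

$$
\int_{2K_0}^{K_0^2}K^2P_K\,\frac{dK}K\le2T_0 .
$$

We can therefore choose $K$ so that $K^2P_K\le CT_0/\ln n$. With this choice, (B7) and (B8) give

$$
\mathcal E-e_1\ge\Big(1-\frac C{\ln n}\Big)\Delta+\frac{\langle Q\rangle}n-o(1/n).\tag{B9}
$$

In particular, $\Delta$ and $\zeta$ are at most $\ell K^5/n\le\ell n^{-0.9}$.

### 4. Independence of the state

Let $F$ be regular of degree $d\le4$, and apply (B5) with $V=\nabla E^{-1}F$. The right side is at most $\ell K^4\Delta^{1/2}=O(n^{-1/3})$. By (B3), the expression on the left is

$$
\Big\langle\tilde\sigma\,\frac\varepsilon{\varepsilon_\delta}\kappa^{-1}F\Big\rangle+\Big\langle\Big(\frac\varepsilon EF\Big)^{(1)}\Big\rangle+O(n^{-1/3}).
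$$

The bound on $D_0$ allows us to replace $\varepsilon/\varepsilon_\delta$ by $1$ within the same error. Hence

$$
\langle\tilde\sigma\,\kappa^{-1}F\rangle=-\big\langle[(\varepsilon/E)F]^{(1)}\big\rangle+O(n^{-1/3}),\tag{B10}
$$

where the polynomial on the right is regular of degree $d-1$.

By translation invariance, the mean of a homogeneous regular polynomial of degree $d\ge1$ can be written as $\langle\tilde\sigma F'\rangle=\langle\tilde\sigma\kappa^{-1}(\kappa F')\rangle$, with $F'$ regular of degree $d-1$. Each use of (B10) thus lowers the degree by two. By induction, $\langle F\rangle$ and $\langle\tilde\sigma\kappa^{-1}F\rangle$ lie within $O(n^{-1/3})$ of numbers independent of $\Psi$ and $K$. In particular,

$$
\langle Q\rangle_\Psi=\langle Q\rangle_\Omega+o(1).\tag{B11}
$$

### 5. Comparison with the Gaussian state

By Wick's theorem and (A1), every moment of $\sigma(z)$ is uniformly bounded in $\Omega$ and in $c(y)\Omega$. All truncation errors in these vectors are therefore smaller than any power of $1/n$. We can expand using (A4), with $U=u\phi_0$.

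*The square $D_0$.* The part linear in $\phi_0$ has squared norm at most $\delta\int_k\hat v/E=O(\delta)$. The rest is $n^{-1/2}$ times a two-quasiparticle vector, up to $O(\ell/n)$ in norm. The squared kernel of that vector is at most

$$
C\,\frac{\delta}{\varepsilon_1+\delta}\Big[\hat v_1(\nu_2+\nu_3+\nu_2\nu_3)+\frac{\varepsilon_2\nu_2\,\varepsilon_3\nu_3}{\hat v_1}\Big].
$$

The bracket has an integrable majorant by (4) and (A1). So $\langle D_0^2\rangle_\Omega=o(1/n)$.

*The square $D_*$.* Since $\langle(\nabla_3U)^2\rangle_\Omega\le2x\nu$, Wick's theorem gives $n\|D_*\Omega\|^2\le Cx+o(1)$. We claim that

$$
\|D_*\Psi\|^2\ge\|D_*\Omega\|^2-o(1/n).\tag{B12}
$$

For $x<1/\ln n$ this is immediate. For $x\ge1/\ln n$, use

$$
D_*=\frac{B_3(D_3-B_3\mathsf A_3a)}{\sqrt{2x}},\qquad \mathsf A_3a=a+\frac{\nabla_3a}{\sqrt{2x}}.
$$

We know that $|B_3|\le n^{-1/2}\ell K$, $\|D_3\Psi\|^2\le\Delta$ and $\|\nabla a\Psi\|\le C$. Equation (B3) then gives $n\|D_*\Psi\|^2=\langle w_3^4\rangle/2x+o(1)$. By step 4, this has the same value in $\Omega$ up to $o(1)$, which proves (B12).

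Combine (B9), (B11) and (B12) with the identity (B6) for $\Omega$. The result is

$$
\mathcal E(\Psi)\ge\mathcal E(\Omega)-\|D\Omega\|^2-o(1/n).\tag{B13}
$$

*The square $D$.* The leading term $\nabla(c+U)\Omega$ of $D\Omega$ vanishes. For the next term we use

$$
(c^\dagger c-\nu)\Omega=-:\!(\phi_0+U)U\!:\Omega,\qquad (\nabla_jU)\mathsf A_jU=\tfrac12\nabla_j(U^2),\qquad \nabla U\circ\nabla U=U\varepsilon U-\tfrac12\varepsilon(U^2).
$$

Here the colons denote subtraction of the mean in $\Omega$. We obtain

$$
\sqrt n\,D\Omega=\nabla\Big\{-u[(\phi_0+U)U]-\tfrac12U^2-E^{-1}(\nabla U\circ\nabla U)+\eta[\phi_0]\Big\}\Omega+o(1).
$$

The first three terms in braces have the symbol $\chi_1$. The full symbol is therefore $\bar\chi+(1-\theta)(\chi_1-\bar\chi)$, and the squared norm is $2\iint\varepsilon_1S_2S_3\,(\text{symbol})^2$. Symmetrization and (A3) give

$$
n\|D\Omega\|^2\to\frac23\iint\Pi\Big[E_{123}\bar\chi^2+(1-\theta)^2\sum_iE_i(\chi_i-\bar\chi)^2\Big],
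$$

evaluated at $\delta=0$.

By (A2), $\bar\chi=-\Gamma/(2E_{123})$, so the first term is exactly $e_{2b}$. The second tends to zero as $\theta\uparrow1$, again by (A3). Equations (A5) and (B13) now give $\mathcal E(\Psi)\ge e_1+e_2/n-o(1/n)$. This completes the proof of Theorem 1. ∎

### 6. Proof of Theorem 2

Let $j=1,2$, and let $z$ be a fixed point in the plane of the origin. We have $\|D\Psi\|\to0$ and $\|[a(z)-a(0)]\Psi\|\le C|z|$. Hence

$$
\nabla_ja(z)\Psi=-n^{-1/2}w_j(z)\,a(0)\Psi+o(1).
$$

By (B3),

$$
\sum_{j=1}^2\langle\nabla_ja^\dagger(0)\,\nabla_ja(z)\rangle=\sum_{j=1}^2\langle w_j(0)w_j(z)\rangle+o(1).
$$

By step 4, this equals its value in $\Omega$, namely $\int_kp^2\nu_ke^{ip\cdot z}$, up to $o(1)$.

The left side is the Fourier transform of the in-plane momentum distribution weighted by $p^2$. Lévy's continuity theorem gives weak convergence of these positive measures. Integrating $p^{-2}\mathbf 1(|p|>p_0)$ against them proves the theorem. ∎

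## Appendix C: Derivation of Eqs. (12)–(17)

Here $\delta=0$.

*Equation (12).* We have $\partial_xe_1=\int_k\gamma\nu_k$ and $\partial_x\nu_k=-\gamma\hat v^2/(2E^3)$. Near $p=0$, $\hat v^2(\varepsilon+2\hat v)^{-3/2}=2^{-3/2}+O(\varepsilon)$. Therefore

$$
\int\frac{d^2p}{(2\pi)^2}\frac{\hat v^2}{2E^3}=\frac1{8\pi\sqrt{2x\gamma}}+O(1).
$$

The $q$ averages of $\gamma^{1/2}$, $\gamma$ and $\gamma^{3/2}$ are $2\sqrt2/\pi$, $1$ and $8\sqrt2/(3\pi)$. Thus $e_1'(0)=\nu(0)$, $e_1''=-1/(3\pi^2\sqrt x)+O(1)$ and $d\nu/dx=-1/(4\pi^2\sqrt x)+O(1)$. Integration in $x$ gives (12).

*Equations (14) and (15).* Use $z=p^2$ as the radial variable. For $z>1$, subtract from the integrands of $e_1$ and $\nu$ their Taylor polynomials in $(x\gamma,\,1+t_2\gamma)$, of degrees two and one respectively. The subtracted terms integrate to polynomials in $x$. The remainders are $O(z^{-2})$ uniformly in $\Lambda$, so we may set $\Lambda=\infty$ in them.

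Drop the index $q$. Then $E=\sqrt{\lambda(z+a)(z+b)}$ and $\nu_k=\frac14(S+S^{-1})-\frac12$. Up to polynomials in $a$ and $b$, the lower endpoint $z=0$ contributes

$$
\int\!\sqrt{(z+a)(z+b)}\,dz\ \to\ \tfrac14\big[(b-a)^2L_q-(a+b)\sqrt{ab}\big],\qquad
\int\!\sqrt{\frac{z+a}{z+b}}\,dz\ \to\ (b-a)L_q-\sqrt{ab}.
$$

The upper endpoint contributes only polynomials. With $d^2p/(2\pi)^2=dz/4\pi$, these formulas give (14) and (15).

*Equation (16).* The integrand of $f$ is $O(\min(\varepsilon^{-1},\varepsilon^{-2}))$. After the substitution $p_z=q\sqrt{x/2}$, dominated convergence yields a 3D integral with prefactor $\sqrt{2/x}/(2\pi)$. In a direction with polar cosine $c$, the parameter $\lambda$ is replaced by $\lambda_c=\lambda+(\lambda_z-\lambda)c^2$. The radial integral is the uniform-gas value $8\sqrt2/(15\lambda_c^2)$ [3,6]. The angular integration gives (16).

*Equation (17).* We have $\iint\hat v_1\nu_2\nu_3\to\nu^2$, $M=O(\ln\Lambda)$ and $\int_k\hat v\alpha=M+\nu+O(\Lambda^{-1})$. Moreover, $|\hat v_1-\hat v_2\hat v_3|\le C|p_2||p_3|/\Lambda^2$ and $\alpha=\hat v/(2E)\le\hat v/(2p^2)$. Rescaling $p\to\Lambda p$ shows that $\frac12\iint(\hat v_1-\hat v_2\hat v_3)\alpha_2\alpha_3$ tends to a constant $c_0$ independent of $x$. Hence

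$$
e_{2a}=\tfrac12M^2+\nu^2+c_0+2\nu M+o(1),\qquad 2\nu M=\frac16\iint\sum_{i\ne j}\nu_i\hat v_j(1-S_j).
$$

We combine the last integral with $e_{2b}$. In the region $|p_1|\le|p_2|\le|p_3|$ with $|p_2|\ge1$,

$$
\Gamma=(\hat v_2+\hat v_3)u_1+O\big((1+u_1)/p_2^2\big).
$$

Both $\Pi\Gamma^2/E_{123}$ and $\sum_{i\ne j}\nu_i\hat v_j(1-S_j)$ then equal

$$
\frac{2\nu_1\hat v_2^2}{p_2^2}+O\Big(\frac1{|p_1|(1+|p_1|)^2|p_2|^3}\Big),
$$

uniformly in $\Lambda$. The leading terms cancel, and the remainder is integrable. Bounded momenta are covered by (A1) and (A3). Dominated convergence gives (17).
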